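# Exactness of the all order fuzzy-sphere free energy at large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the all order free energy of the fuzzy sphere, obtained perturbatively by Azuma, Nagao and Nishimura, is nonperturbatively exact in the 3d Yang-Mills-Chern-Simons matrix model, and we determine where it describes the true vacuum. The full matrix integral has a first-order transition at $\tilde\alpha^4=12\log N+6\log\log N+O(1)$. Above this point, and up to any power of $\log N$, the free energy divided by $N^2$ equals the all order expression with an error smaller than every term of the series. Below it the free energy is that of the pure Yang-Mills model. At fixed $\tilde\alpha$ we prove the same expression for the integral restricted to a neighborhood of the sphere. The proofs rest on a sharp isoperimetric inequality for matrices and use no diagrammatic expansion.

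## 1. Introduction

The fuzzy sphere [1] is the simplest example of a geometry built from finite matrices. It describes D-branes polarized by a flux [2], and it solves the equations of matrix models with a Chern-Simons term [3]. Whether such a geometry dominates a matrix integral is a basic question for the matrix formulation of string theory [4]. The question has recently returned in the polarized IKKT model [5].

The standard testing ground is the 3d Yang-Mills-Chern-Simons (YMCS) model. Simulations show a Yang-Mills phase and a fuzzy sphere phase, with strong hysteresis between them [6]. Azuma, Nagao and Nishimura [7] summed the large-$N$ perturbation series around the sphere, using the method of Kitazawa et al. and the one-loop dominance of the effective action [8]. Their series converges for $\tilde\alpha^4>512/27$, where $\tilde\alpha$ is the rescaled Chern-Simons coupling. The behavior near this point was studied in refs. [9, 10]. In ref. [10] an integration constant was chosen so that the free energies of the two phases agree there.

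Closest to the present work is that of Azuma, Bal and Nishimura [11]. They compared the one-loop free energy of the sphere with a Gaussian-expansion estimate for the Yang-Mills phase. In the massless case their formula predicts a crossing at $\tilde\alpha^4\simeq12\log N$.

These calculations assume that two particular saddle points exhaust the integral and that the loop expansion describes one of them. The rigorous results known to us concern convergence at fixed $N$ [12] or models with a confining potential [13].

In this paper we remove both assumptions. We prove the prediction of ref. [11], and we show that above the transition every coefficient of the series of ref. [7] is a property of the full integral. We also prove one-loop dominance at fixed $\tilde\alpha$, where the sphere is not the true vacuum.

Section 2 states the results. Section 3 bounds the classical action, and section 4 bounds the entropy of clustered eigenvalues. In section 5 we integrate out the heavy modes. Section 6 treats the full integral, and section 7 discusses observables and the gauge group. Section 8 is a summary. A stability estimate is proved in appendix A.

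## 2. The model and the results

Let $A_1,A_2,A_3$ be traceless hermitian $N\times N$ matrices, and write $\|X\|^2={\rm tr}\,X^\dagger X$. The action is

$$S=N\,{\rm tr}\Big(-\tfrac14[A_\mu,A_\nu]^2+\tfrac23 i\alpha\,\epsilon_{\mu\nu\rho}A_\mu A_\nu A_\rho\Big)=N(Q-\alpha V),\tag{2.1}$$

where $\alpha\ge0$ and

$$B_\mu=-\tfrac i2\epsilon_{\mu\nu\rho}[A_\nu,A_\rho],\qquad Q=\tfrac12\sum_\mu\|B_\mu\|^2,\qquad V=\tfrac23{\rm tr}\,A_\mu B_\mu=2\,{\rm tr}\,A_3B_3 .$$

Let $L_\mu$ be the $N$-dimensional irreducible representation of su(2). The fuzzy sphere $A_\mu=\beta L_\mu$ has $Q=3\beta^4E$ and $V=4\beta^3E$, with $E=N(N^2-1)/24$. We put $\tilde\alpha=\alpha\sqrt N$, $\tilde\beta=\beta\sqrt N$ and $g=\tilde\alpha^4$.

Each orthonormal real coordinate $x$ is integrated with $dx/\sqrt{2\pi}$. We define

$$Z=\int dA\,e^{-S},\qquad w=-\frac1{N^2}\log Z-\frac32\log N .$$

If the integral is restricted to a set $\mathcal S$ we write $w_{\mathcal S}$. The value of $w$ at $\alpha=0$ is denoted $w_{\rm YM}$.

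The one-loop effective action of ref. [7], with the constant appropriate to our measure, is

$$\Gamma(\tilde\beta)=\tfrac18\tilde\beta^4-\tfrac16\tilde\alpha\tilde\beta^3+\log\tilde\beta+\tfrac12\log N-\tfrac54 .\tag{2.2}$$

For $g>512/27$ its minimum on $[3\tilde\alpha/4,\infty)$ lies at the root $f$ of $f^3(\tilde\alpha-f)=2$ in that interval. The all order result is

$$w_{\rm FS}=\Gamma(f)=\frac12\log N-\frac54-\frac g{24}+\frac14\log g-\frac1g-\frac{14}{3g^2}-\frac{110}{3g^3}-\cdots .\tag{2.3}$$

It decreases with $g$, with slope $-f^3/(24\tilde\alpha^3)$. We set $w_{\rm FS}=+\infty$ for $g\le512/27$.

**Theorem 1.** *The quantity $w_{\rm YM}$ stays bounded as $N\to\infty$. Hence $w_{\rm FS}=w_{\rm YM}$ at a unique point*

$$g_N=12\log N+6\log\log N+O(1).$$

*Fix $s>1$ and $\gamma>0$. Uniformly for $0\le g\le(\log N)^s$,*

$$w=\min(w_{\rm YM},w_{\rm FS})+O\big((\log N)^{-1/8}\big).\tag{2.4}$$

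*There is $c>0$ such that, uniformly for $g_N+\gamma\le g\le(\log N)^s$,*

$$w=w_{\rm FS}+O\big(e^{-c\sqrt{\log N}}\big).\tag{2.5}$$

The error in (2.5) is smaller than every power of $1/g$.

**Theorem 2.** *Fix $\tilde\alpha>0$ and a closed interval $\mathcal B\subset[\tilde\alpha/2,3\tilde\alpha/2]$. Let $\mathcal R$ be the set of configurations with $\|A_\mu-\beta UL_\mu U^\dagger\|\le N^{1/3}$, $\mu=1,2,3$, for some unitary $U$ and some $\tilde\beta\in\mathcal B$. Then*

$$w_{\mathcal R}=\min_{\mathcal B}\Gamma+O\big(e^{-c\sqrt{\log N}}\big).$$

With $\mathcal B=[3\tilde\alpha/4,3\tilde\alpha/2]$ this gives (2.3) for every fixed $g>512/27$.

Throughout the proofs $N$ is large and

$$\ell=c_0\sqrt{\log N},\qquad\varepsilon=e^{-\ell},$$

where $0<c_0\le1$ is fixed in section 6. Thus $1/\varepsilon$ grows faster than any power of $\log N$ and slower than any power of $N$. The constants $C$ are independent of $N$ and $c_0$. They may depend on $s$, and on $\tilde\alpha$ in Theorem 2. We use the standard interlacing, Weyl, Mirsky and Hoffman-Wielandt inequalities [14].

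## 3. An isoperimetric inequality for the classical action

We slice a configuration along one axis, in analogy with Schwarz symmetrization. Choose the gauge $A_3=a={\rm diag}(a_1\ge\dots\ge a_N)$, and put $d_k=a_k-a_{k+1}$ and $\Phi=A_1+iA_2$. In this basis $L_3$ means ${\rm diag}(\frac{N+1}2-k)$. Define

$$J_k=\sum_{i\le k<j}\big(|\Phi_{ij}|^2-|\Phi_{ji}|^2\big),\qquad J_0=J_N=0,\qquad\nabla J_k=J_k-J_{k-1}.$$

Since $B_3=\frac12[\Phi,\Phi^\dagger]$, we have $(B_3)_{kk}=\frac12\nabla J_k$ and

$$Q=\tfrac12\|[a,\Phi]\|^2+\tfrac12\|B_3\|^2,\qquad V=\sum_{i,j}(a_i-a_j)|\Phi_{ij}|^2=\sum_kd_kJ_k .\tag{3.1}$$

For $i<j$ we have $(a_i-a_j)^2\ge\sum_{i\le k<j}d_k^2$. Therefore

$$Q-V\ge\sum_k\big(\tfrac12d_k^2|J_k|-d_kJ_k\big)+\tfrac12\|B_3\|^2,\qquad\tfrac12\|B_3\|^2\ge\tfrac18\sum_k(\nabla|J|_k)^2 .\tag{3.2}$$

**Lemma 1.** *The deficit $D=Q-V+E$ satisfies*

$$D\ge\tfrac12\sum_k|J_k|(d_k-{\rm sgn}\,J_k)^2,\qquad\|B_3-L_3\|^2\le4D .\tag{3.3}$$

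*Proof.* Let $J^0_k=k(N-k)$. Expanding $\sum_k(\nabla|J|_k-\nabla J^0_k)^2\ge0$ and summing by parts gives $\frac18\sum(\nabla|J|_k)^2\ge\frac12\sum|J_k|-E$. Inserting this in (3.2) proves the first inequality. In particular $\sum_{J_k<0}|J_k|\le2D$.

Next we insert in (3.2) the identity $\frac12\|B_3\|^2=\frac12\|B_3-L_3\|^2+\frac12\sum J_k-E$. The summand $\frac12d_k^2|J_k|-d_kJ_k+\frac12J_k$ is nonnegative if $J_k\ge0$, and at least $-\frac12|J_k|$ otherwise. Hence $\frac12\|B_3-L_3\|^2\le2D$. ∎

Rescaling $D\ge0$, we obtain the sharp inequality

$$Q-\beta V\ge-\beta^4E\qquad(\beta>0).\tag{3.4}$$

Thus the single fuzzy sphere minimizes $S$ among all configurations. The choice $\beta=2\alpha$ gives

$$S\ge\tfrac12NQ-\tfrac13gN^2 .\tag{3.5}$$

We also need the cost of small gaps. Define

$$\eta_k=1-(1-d_k/\beta)_+^2,\quad\eta_N=0,\qquad m_\beta=\frac1N\sum_k\eta_k,\qquad\psi(m)=3m^2-2m^3 .$$

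Note that $m_\beta\in[0,1]$ is nonincreasing in $\beta$.

**Lemma 2.** *For all $\beta,\rho>0$,*

$$Q-\beta V\ge-\beta^4\Big(\frac{N^3}{24}\psi(m_\beta)+N^2\Big),\tag{3.6}$$

$$\#\{(i,j):|a_i-a_j|\le\rho\beta N\}\le N^2\big[(1-m_\beta)^2+8\rho\big]+2N .\tag{3.7}$$

*Proof.* Take $\beta=1$, and put $h_i=\sum_{k\ge i}\eta_k$ and $H=h_1=Nm_\beta$. Each summand in the first sum of (3.2) is at least $-\frac12\eta_k|J_k|$. Also $\sum\eta_k|J_k|=\sum(h_i-H/2)\nabla|J|_i$. Completing the square gives

$$Q-V\ge-\tfrac12\sum_i(h_i-H/2)^2=-\tfrac18NH^2+\tfrac12\sum_ih_i(H-h_i).$$

The last sum is at least the Riemann sum $\sum\eta_ih_i(H-h_i)\ge H^3/6-H^2$. This proves (3.6).

For (3.7), we sum the inequality $1\le(1-\eta_i)(1-\eta_j)+\eta_i+\eta_j$ over the pairs being counted. Since $\eta_k\le\min(1,2d_k)$, the sum of $\eta_j$ over the partners of a given $i$ is at most $1+4\rho N$. ∎

## 4. Contribution of eigenvalue clusters

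Diagonalizing an $n\times n$ matrix gives the measure $c_n\Delta(a)^2\prod da_i/\sqrt{2\pi}$ on ordered eigenvalues. Here $\Delta$ is the Vandermonde determinant, $c_n=1/\prod_{j<n}j!$, and

$$\log c_n=-\tfrac12n^2\log n+\tfrac34n^2+O(n\log 2n).\tag{4.1}$$

To control the flat directions we use the weight $\phi(X)=\det(1+X^2)^{-1}$. For every hermitian $X$,

$$\int d^Nx\;\phi(X+{\rm diag}\,x)\le\pi^N .\tag{4.2}$$

This is spectral averaging in the manner of Wegner [15]. By the Schur complement formula, $\det(X+{\rm diag}\,x+i)$ equals the corresponding minor times $x_1+\zeta$, where $\zeta$ is independent of $x_1$ and ${\rm Im}\,\zeta\ge1$. The $x_1$ integral therefore gives at most $\pi$, and (4.2) follows by induction.

Fix $a$ with distinct eigenvalues, and cut the real line into unit intervals. If the grid is shifted at random, two eigenvalues at distance $r<1$ are separated with probability $r$. Since $r\log(1/r)<1$, we can fix the shift so that

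$$\sum_{\text{separated},\ |a_i-a_j|<1}\log\frac1{|a_i-a_j|}\le\#\{(i,j):|a_i-a_j|<1\}.\tag{4.3}$$

The indices in one interval form a block $b$ of size $n_b$. For an integer $K\ge1$, or $K=\infty$, let $\mathcal P$ be the set of ordered pairs whose intervals are at most $K$ steps apart, and let $n=|\mathcal P|$. For $A_1,A_2$ supported on $\mathcal P$, let $Q_{\mathcal P}$ be $Q$ with only the diagonal blocks of $B_3$ retained.

**Lemma 3.** *For $0<\theta\le1$,*

$$\prod_{\mathcal P,\,i\ne j}|a_i-a_j|\int_{\mathcal P}dA_1dA_2\,e^{-\theta NQ_{\mathcal P}}\phi(A_1)\phi(A_2)\le\frac{N^Ne^{\theta N^2}}{\prod_{\mathcal P}\max(1,|a_i-a_j|)}\Big(\frac C{\theta^2N}\Big)^n .\tag{4.4}$$

*Proof.* Put $\tau=\theta N$ and fix the entries outside the diagonal blocks $X_1^b,X_2^b$. The part of the integrand that depends on these blocks is $uv$, where

$$u^2=\phi(A_1)\phi(A_2)\,e^{-\tau\sum_b(\|[a,X_1^b]\|^2+\|[a,X_2^b]\|^2)},\qquad v^2=\phi(A_1)\phi(A_2)\,e^{-\tau\sum_b\|[X_1^b,X_2^b]+\Theta^b\|^2},$$

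and the $\Theta^b$ are fixed. We bound $\int uv$ by the Cauchy-Schwarz inequality, as in the proof of the Loomis-Whitney inequality.

In $\int u^2$ we apply (4.2) to the diagonal entries and then do the Gaussian integrals. Apart from $C^N$, each ordered pair $i\ne j$ within a block gives $(2\tau)^{-1}|a_i-a_j|^{-2}$.

In $\int v^2$ we diagonalize each $X_1^b$. The diagonal entries of $X_2^b$ then drop out of the commutator and are integrated by (4.2). Its other entries are Gaussian, and their integral cancels the Vandermonde determinant of $X_1^b$, as in the two-matrix model [16]. The eigenvalues of the $X_1^b$ are integrated by (4.2). Thus $\int v^2\le C^N\prod_bc_{n_b}(2\tau)^{-n_b(n_b-1)/2}$.

Including the prefactor in (4.4), each ordered pair $i\neq j$ within a block contributes at most $C(\theta N)^{-1}(N/n_b)^{1/4}$. The entries between blocks are now Gaussian, and each such pair contributes $(\theta N|a_i-a_j|)^{-1}$. It remains to use (4.3) and

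$$\sum_bn_b^2\log(N/n_b)\le n\log(1/\theta)+\theta N^2,$$

which follows from $\log(\theta N/n_b)\le\theta N/n_b$. ∎

Let $\Pi(a)=\prod_{i,j}\max(1,|a_i-a_j|)$. With $K=\infty$ the lemma gives

$$c_N\Delta(a)^2\int dA_1dA_2\,e^{-\theta NQ}\phi(A_1)\phi(A_2)\le\frac{(C/\theta^2)^{N^2}N^{-3N^2/2}}{\Pi(a)} .\tag{4.5}$$

The action is translation invariant. We may therefore replace tracelessness by $|t(A_\mu)|\le\frac12$, where $t$ is either the mean eigenvalue or the $\lceil N/2\rceil$-th eigenvalue. This only multiplies $Z$ by $(N/2\pi)^{3/2}$. We use the second choice in all upper bounds on $Z$.

Each $a_i$ is then at distance at least $|a_i|-\frac12$ from at least $N/2$ eigenvalues. Hence $\Pi(a)\ge2^{-N^2/2}\phi(a)^{-N/4}$. On the set where $\phi(A_3)$ is the smallest of the three weights, we have $1\le\phi(A_1)\phi(A_2)\phi(a)^{-2}$. By symmetry, (4.5) yields

$$\int_{\min_\mu\phi(A_\mu)\le y}dA\,e^{-\theta NQ}\le(C/\theta^2)^{N^2}N^{-3N^2/2}\,y^{N/4-3}\qquad(0<y\le1).\tag{4.6}$$

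Taking $y=\theta=1$ shows $w_{\rm YM}\ge-C$. Under the Gaussian weight $e^{-N\sum\|A_\mu\|^2/2}$ the mean of $NQ$ is at most $3N^2$, so Jensen's inequality gives $w_{\rm YM}\le3$. This proves the first statement of Theorem 1.

Now define

$$\mathcal T=\{A:\ Q\le N/\varepsilon,\ \ \phi(A_\mu)\ge e^{-N^{3/2}}\text{ for all }\mu\}.$$

By (3.5) and (4.6), the complement of $\mathcal T$ contributes at most $e^{-N^2/(5\varepsilon)}$ to $Z$. This is negligible in both theorems, so we restrict to $\mathcal T$. There we may insert $\phi(A_1)\phi(A_2)\phi(a)$ at the price $e^{3N^{3/2}}$, after which the integral over $a$ costs at most $\pi^N$.

## 5. One-loop dominance without perturbation theory

In this section $\tilde\alpha$ is bounded away from zero and $g\le(\log N)^s$. We take $K=\lceil\varepsilon\alpha N\rceil$. The $n$ pairs in $\mathcal P$ are called near. The others are called far, and they satisfy $|a_i-a_j|\ge K$.

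### 5.1 Integrating out the far entries

Write $A=A^0+Y$, where $Y=(Y_1,Y_2)$ consists of the far entries of $A_1,A_2$. Let $\tilde Q$ be $Q$ with the term $[Y_1,Y_2]$ omitted from $[A_1,A_2]$, and let $\tilde S=N(\tilde Q-\alpha V(A^0))$.

If either $Q$ or $\tilde Q$ is at most $2N/\varepsilon$, then (3.1) gives

$$\|Y\|^2\le C\varepsilon^{-3},\qquad|Q^{1/2}-\tilde Q^{1/2}|\le\|Y\|^2,\qquad|V-V(A^0)|\le\frac{CN}{\varepsilon K}.$$

Consequently

$$|S-\tilde S|\le CN^{3/2}\varepsilon^{-7/2}\le\varepsilon N^2 .\tag{5.1}$$

At fixed $A^0$ the function $\tilde S$ is quadratic in $Y$. Let $Y^*$ be its minimizer, and put $A^*=A^0+Y^*$. Then

$$\tilde S(Y)=\tilde S(Y^*)+\tfrac N2\|\mathcal M(Y-Y^*)\|^2,\qquad\mathcal MY=\big([a,Y_1],\,[a,Y_2],\,[A_1^0,Y_2]-[A_2^0,Y_1]\big).$$

For $A\in\mathcal T$, the estimate (5.1) applies to both $A$ and $A^*$. The integral over $Y$, multiplied by the far part of $\Delta^2$, is therefore at most $N^{-(N^2-n)}e^{-S(A^*)-\mathcal D+2\varepsilon N^2}$, where

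$$\mathcal D=\tfrac12\log\det{}_{\rm far}\,\mathcal M^\dagger\mathcal M-\sum_{\rm far}\log|a_i-a_j| .$$

It remains to bound the volume of the near entries. The terms of $[A_1,A_2]$ linear in $Y$ have no diagonal blocks, so $Q_{\mathcal P}(A^0)\le\tilde Q\le2N/\varepsilon$. Weyl's inequality gives $\phi(A^0_\mu)\ge e^{-2N^{3/2}}$. Hence Lemma 3 with $\theta=\varepsilon^2$ bounds this volume at the price $e^{C\varepsilon N^2}$. Using (4.1), we find for every gauge-invariant $\mathcal S\subset\mathcal T$ that

$$N^2w_{\mathcal S}\ge\inf_{A\in\mathcal S}\big\{S(A^*)+\mathcal D-C\ell n\big\}-\tfrac34N^2-C\varepsilon N^2 .\tag{5.2}$$

### 5.2 The determinant

Let $R=\beta N/2$ with $\frac12\le\beta/\alpha\le\frac32$. We say that $A$ has *shape $\nu$ with defect $p$* if it decomposes into hermitian terms as

$$A_\mu=t_\mu{\bf 1}+RX_\mu+H_\mu+G_\mu,\qquad\|H_\mu\|\le CRN^{7/16},\qquad{\rm rank}\,G_\mu\le pN .$$

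Here the $X_\mu$ commute, and their joint eigenvalues $x_i$ satisfy $|x_i|\le4$ and have empirical distribution $\nu$. Define

$$I(\nu)=\iint\tfrac12\log\big(|x-y|^2+\varepsilon^4\big)\,d\nu(x)\,d\nu(y).$$

This is a regulated form of the logarithmic pair potential familiar from one-loop calculations [17].

**Lemma 4.** *If $A^0$ has shape $\nu$ with defect $p$, then*

$$\mathcal D\ge(N^2-n)\log R+N^2I(\nu)-C\ell\big[n+(p+\varepsilon)N^2\big].\tag{5.3}$$

*For $A^0=\beta L$ the opposite inequality also holds, with the sign of the error reversed.*

*Proof.* By the Hoffman-Wielandt inequality and interlacing, at most $2pN+CN^{7/8}$ eigenvalues of $a-t_3$ lie outside $[-5R,5R]$. Thus at most $C(p+\varepsilon)N^2$ pairs have $|a_i-a_j|>10R$.

We first remove these pairs. Write $\mathcal M^\dagger\mathcal M=\Omega+T^\dagger T$, where $\Omega$ is multiplication by $(a_i-a_j)^2$. Its determinant is $\det\Omega\,\det(1+T\Omega^{-1}T^\dagger)$. Dropping these pairs from the second factor can only decrease it. Each of them then contributes $\log|a_i-a_j|\ge\log R$ to $\mathcal D$. We call the remaining far pairs regular.

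For a linear map, let $\Sigma$ be the sum over its singular values $\sigma$ of

$$\lambda(\sigma)=\tfrac12\log\big(\min(\sigma/R,10)^2+\varepsilon^4\big).$$

On the regular pairs all singular values of $\mathcal M$ are at least $K\ge\varepsilon R$, and those of ${\rm ad}\,a$ lie in $[\varepsilon R,10R]$. Hence

$$\mathcal D\ge(N^2-n)\log R+\Sigma(\mathcal M|_{\rm reg})-\Sigma({\rm ad}\,a|_{\rm reg})-C\varepsilon^2N^2 .\tag{5.4}$$

The function $\lambda$ is monotone, has oscillation at most $3\ell$, and has Lipschitz constant at most $\varepsilon^{-2}/R$. By interlacing, a restriction of codimension $r$ or a perturbation of rank $r$ changes $\Sigma$ by at most $C\ell r$. This lets us restore all pairs and remove the $G_\mu$, within the error in (5.3). By Mirsky's inequality, removing the $H_\mu$ changes $\Sigma$ by at most $C\varepsilon^{-2}N^{2-1/16}\le\varepsilon N^2$.

We are left with the commuting background $RX$. For each ordered pair, $\mathcal M$ has the singular values $R|x_i-x_j|$ and $R|(x_i-x_j)_3|$. The second is also the singular value of ${\rm ad}\,RX_3$, and it cancels. The first gives $N^2I(\nu)$.

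For $A^0=\beta L$ every far pair is regular and no singular value exceeds $10R$. Then (5.4) is an equality up to $O(\varepsilon^2N^2)$, and the remaining estimates are two-sided. ∎

The next lemma is proved in appendix A. It is essential that its error is linear in $\delta$. An error of order $\sqrt\delta$ would already leave the two-loop term of (2.3) undetermined.

**Lemma 5.** *There is $\delta_0>0$ with the following property. If $V=4\beta^3E$ and $Q\le\beta^4(3E+\delta N^3)$, with $\varepsilon\le\delta\le\delta_0$, then $A$ has a shape $\nu$ with defect at most $C\delta$, and*

$$I(\nu)\ge\log2-\tfrac12-C\delta\ell^2 .$$

*For $A=\beta L$ one can take defect zero, with $|I(\nu)-\log2+\frac12|\le C\varepsilon\ell^2$.*

Combining (5.2) and (5.3), we obtain

$$w_{\mathcal S}\ge\inf_{A\in\mathcal S}\Big\{\frac{S(A^*)}{N^2}+\log R+I(\nu)-\frac34-\frac n{N^2}(\log R+C\ell)-C\ell(p+\varepsilon)\Big\}.\tag{5.5}$$

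When $S(A^*)=S(\beta L)$ and $I=\log2-\frac12$, the first four terms add up to $\Gamma(\tilde\beta)+O(g/N^2)$.

### 5.3 The opposite bound and the proof of Theorem 2

Fix the near and far pairs of $A^0=\beta L$. Then $n\le C\varepsilon N^2$. Also $Y^*=0$, because $L_1$ and $L_2$ have no far entries and the term of $\tilde S$ linear in $Y$ vanishes.

By Markov's inequality, the set $\|\mathcal MY\|^2\le4N$ carries at least half of the Gaussian integral. The estimate (5.1) holds on this set.

Now let the $a_i$ and the near coordinates vary by at most $N^{-10}$, fixing translations by the mean eigenvalue. This changes $S$ and $\log\Delta^2$ by $O(1)$. The volume of this box, multiplied by the near part of $\Delta^2$, is at least $N^{-Cn}$. Lemmas 4 and 5 give

$$w\le\Gamma(\tilde\beta)+C\varepsilon\log N .\tag{5.6}$$

All configurations used lie within $N^{1/3}$ of the orbit of $\beta L$. So (5.6) also holds for $w_{\mathcal R}$, for each $\tilde\beta\in\mathcal B$.

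Conversely, let $A\in\mathcal T$ be a translate of a point of $\mathcal R$. Up to gauge transformations and translations, both $A^0$ and $A^*$ are within $2N^{1/3}$ of $\beta L$. Hence $A^0$ has the same shape as $\beta L$. By the Hoffman-Wielandt inequality, all but $N^{2/3}$ of the $a_i$ are within distance 1 of their values on the sphere, so $n\le C\varepsilon N^2$.

Expanding the cubic polynomial $V$ gives $V(A^*)=4\beta^3E+O(N^{7/6})$. Then (3.4) implies

$$S(A^*)\ge N\big[(\beta-\alpha)V(A^*)-\beta^4E\big]=S(\beta L)+O(N^{5/3}).$$

Now (5.5) gives $w_{\mathcal R}\ge\min_{\mathcal B}\Gamma-C\varepsilon\log N$. This proves Theorem 2. ∎

## 6. All order result for the full integral

The symmetry $A\to-A$ gives $Z=\int dA\,e^{-NQ}\cosh(N\alpha V)$. Thus $w$ is nonincreasing in $g$, and $w\le w_{\rm YM}$. It therefore suffices to prove Theorem 1 for $g\ge11\log N$. By (5.6),

$$w\le\min\big(w_{\rm YM},\ w_{\rm FS}+C\varepsilon\log N\big).\tag{6.1}$$

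Put $m_0=(\log N)^{-3/4}$, and let $\delta_1>0$ be a small constant. We cover $\mathcal T$ by three regions:

- I: $m_\alpha\le m_0$.
- II: $m_\alpha>m_0$ and $S\ge-(1-\delta_1)N\alpha^4E$.
- III: $S<-(1-\delta_1)N\alpha^4E$.

**Region I.** For $0<\kappa\le\frac12$, inequality (3.6) with $\beta=\alpha/\kappa$ gives $S\ge(1-\kappa)NQ-\kappa^{-3}gm_0^2N^2$. Rescaling the matrices, we get

$$w_{\rm I}\ge w_{\rm YM}-2\kappa-\kappa^{-3}gm_0^2 .$$

For $g\le20\log N$ we take $\kappa=(\log N)^{-1/8}$ and find

$$w_{\rm I}\ge w_{\rm YM}-C(\log N)^{-1/8}.\tag{6.2}$$

For $g\ge20\log N$ we take $\kappa=\frac12$. Since then $w_{\rm FS}\le-g/60+C\log g$, we obtain $w_{\rm I}\ge w_{\rm FS}+1$.

**Region II.** Write $m=m_\alpha$. By (3.6),

$$S\ge-\frac g{24}N^2\min\big(\psi(m),1-\delta_1\big)-gN .$$

We average this with (3.5), using the weights $1-1/g$ and $1/g$. This adds $NQ/(2g)$ to the right-hand side at a cost $O(N^2)$. Inequality (3.7) with $\rho=1/\log N$ gives

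$$N^{-2}\log\Pi(a)\ge\tfrac12(2m-m^2)\log N-C\log\log N .$$

Using (4.5) with $\theta=1/(2g)$, we arrive at

$$w_{\rm II}\ge\inf_{m_0\le m\le1}\Big[\tfrac12(2m-m^2)\log N-\frac g{24}\min\big(\psi(m),1-\delta_1\big)\Big]-C\log\log N .$$

The bracket increases once $\psi(m)\ge1-\delta_1$, so we may assume $\psi(m)\le1-\delta_1$. Then $m$ is bounded away from 1. Put $\xi=\frac12\log N-g/24$. The identity $2m-m^2=\psi(m)+2m(1-m)^2$ turns the bracket into

$$\xi\,\psi(m)+m(1-m)^2\log N\ \ge\ \min(0,\xi)+C^{-1}(\log N)^{1/4}.$$

On the other hand $\min(w_{\rm YM},w_{\rm FS})\le\min(0,\xi)+C\log\log N$. Therefore

$$w_{\rm II}\ge\min(w_{\rm YM},w_{\rm FS})+1 .\tag{6.3}$$

**Region III.** By (5.1), $S(A^*)<-(1-2\delta_1)N\alpha^4E$, and in particular $V(A^*)>0$. Define $\beta$ and $\delta_*$ by

$$V(A^*)=4\beta^3E,\qquad Q(A^*)=\beta^4(3E+\delta_*N^3).$$

Then $\delta_*\ge0$ by (3.4), and

$$S(A^*)=S(\beta L)+\tilde\beta^4\delta_*N^2,\qquad S(\beta L)+N\alpha^4E=NE(\beta-\alpha)^2(3\beta^2+2\alpha\beta+\alpha^2).$$

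We fix $\delta_1$ so small that these relations force $|\beta/\alpha-1|\le\frac1{50}$ and $\delta_*\le\min(\delta_0,\frac1{100})$. In particular $\tilde\beta^4\ge10\log N$.

Applying (3.6) to $A^*$ gives

$$(1-m_\beta)^2(1+2m_\beta)=1-\psi(m_\beta)\le24\delta_*+25/N .$$

Hence $m_\beta\ge\frac12$, and (3.7) with $\rho=2\varepsilon$ gives $n\le(12\delta_*+C\varepsilon)N^2$.

Lemma 5 with $\delta=\max(\delta_*,\varepsilon)$ supplies a shape for $A^*$. It is also a shape for $A^0$, since $\|Y^*\|^2\le C\varepsilon^{-3}$. The expression in braces in (5.5) is therefore at least

$$\Gamma(\tilde\beta)+\delta_*\big(\tilde\beta^4-12\log R-C\ell^2\big)-C\varepsilon\log N .$$

We now fix $c_0$ so that $C\ell^2\le\log N$ in this formula. Since $12\log R=6\log N+O(\log\log N)$, the coefficient of $\delta_*$ exceeds 1. A deformation of the sphere thus costs more action than it gains in entropy.

Finally, $\Gamma''\ge2$ on the allowed range of $\tilde\beta$, which contains $f$. For every gauge-invariant subset $\mathcal S$ of region III we conclude that

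$$w_{\mathcal S}\ge w_{\rm FS}+\inf_{\mathcal S}\big\{\delta_*+(\tilde\beta-f)^2\big\}-C\varepsilon\log N .\tag{6.4}$$

Adding the three regions and comparing with (6.1) proves (2.4). If $g\ge g_N+\gamma$, then $w_{\rm FS}\le w_{\rm YM}-\gamma/25$. Regions I and II are then exponentially suppressed in $N^2$, and (6.4) gives (2.5). This proves Theorem 1. ∎

## 7. Observables and the dynamical gauge group

Let $M=-V/N$ be the Chern-Simons term, and let $F_{\mu\nu}=i[A_\mu,A_\nu]$. Differentiating $Z$ and rescaling the matrices give the exact relations [6, 7]

$$\frac{\langle M\rangle}{\sqrt N}=\frac{\partial w}{\partial\tilde\alpha},\qquad\frac{\langle S\rangle}{N^2}=\frac34\Big(1-\frac1{N^2}\Big)+\frac{\tilde\alpha}4\frac{\partial w}{\partial\tilde\alpha},\qquad\Big\langle\frac1N{\rm tr}F_{\mu\nu}^2\Big\rangle=3\Big(1-\frac1{N^2}\Big)-3\tilde\alpha\frac{\partial w}{\partial\tilde\alpha}.$$

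The function $w$ is concave in $\tilde\alpha$, so its derivative lies between its forward and backward difference quotients. We take the step to be the square root of the error in (2.5), applied with $\gamma/2$ and $s+1$. For $g_N+\gamma\le g\le(\log N)^s$ this gives

$$\frac{\langle M\rangle}{\sqrt N}=-\frac{f^3}6,\qquad\frac{\langle S\rangle}{N^2}=\frac34-\frac{\tilde\alpha f^3}{24},\qquad\Big\langle\frac1N{\rm tr}F_{\mu\nu}^2\Big\rangle=3+\frac{\tilde\alpha f^3}2,$$

each up to $O(e^{-c\sqrt{\log N}})$ with a smaller $c$. These are the all order formulae of ref. [7].

For $g\le(12-\gamma)\log N$ we instead use (2.4) and the difference quotient with the point $g=(12-\gamma/2)\log N$. The result is

$$\langle S\rangle/N^2=\tfrac34+O\big((\log N)^{-1/8}\big).$$

Thus the equilibrium state at every fixed $\tilde\alpha$ is the Yang-Mills phase, and Theorems 1 and 2 give the set $\mathcal R$ the probability $\exp(-\frac12N^2\log N+O(N^2))$. The point $g=512/27$ is where the local minimum of the restricted free energy disappears. The free energies of the two phases do not meet there at large $N$.

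The rank of the gauge group was decided in ref. [7] by comparing a list of classical solutions. We can now read it from the full measure. Define

$$\chi=\frac1N\sum_k\min\Big(1,\Big|\frac{\sqrt N\,d_k}f-1\Big|\Big).$$

In region III the configurations $A$ and $A^*$ have the same gaps $d_k$. If $\delta_*+(\tilde\beta-f)^2\le\sqrt\varepsilon$, then (A.2) below gives $\chi\le C\varepsilon^{1/4}\sqrt\ell$. By (6.4), for $g_N+\gamma\le g\le(\log N)^s$,

$${\rm Prob}\big(\chi\ge\varepsilon^{1/8}\big)\le e^{-\varepsilon N^2}.$$

So all but a vanishing fraction of the level spacings of $A_3$ are asymptotically those of the single sphere. The same holds for any other fixed direction. A stack of $k$ coincident spheres has $\chi\ge1-1/k$, so every $k\ge2$ is excluded. In this sense the gauge group has rank one.

## 8. Summary

We have shown that the free energy of the YMCS model is the smaller of the Yang-Mills and fuzzy sphere values, for all $\tilde\alpha^4$ up to any power of $\log N$. Above the transition, the resummed series of ref. [7] is exact to every order in $1/\tilde\alpha^4$. At fixed $\tilde\alpha$ it is the free energy of a restricted ensemble.

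Several questions remain open. The constant in $g_N$ involves $w_{\rm YM}$, which we have only bounded. We have not estimated the lifetime of the sphere below $g_N$. We have also not treated $\langle{\rm tr}A_\mu^2\rangle$, which is sensitive to rare distant eigenvalues.

## Appendix A. Details of the stability estimate

We prove Lemma 5. Set $\beta=1$, so that $R=N/2$, and put $\delta'=\delta\ell$. We use only the conditions

$$Q\le3E+C\delta N^3,\qquad V\ge4E-C\delta N^3 .\tag{A.1}$$

They are invariant under rotations and translations, and they imply $D\le C\delta N^3$.

**Gaps.** Lemma 1 gives $\sum(\nabla J_k-\nabla J_k^0)^2\le16D$. Hence $|J_k-J^0_k|\le4\sqrt{Dk_*}$, where $k_*=\min(k,N-k)$. Call $k$ inner if $k_*\ge k_0=\lceil C\delta N\rceil$, and outer otherwise. For a large enough constant, $J_k\ge J^0_k/2$ for inner $k$. For outer $k$ we have $|J_k|\le C\delta N^2$. Lemma 1 and the Cauchy-Schwarz inequality give

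$$\sum_{\rm inner}J^0_k(d_k-1)^2\le4D,\qquad\sum_{\rm inner}|d_k-1|\le CN\sqrt{\delta\log(1/\delta)},\qquad\sum_{\rm inner}d_k^2\le CN .\tag{A.2}$$

**Removing distant eigenvalues.** Move the extreme eigenvalues of $A_3$ inward so that all outer gaps vanish. This is a change of rank at most $C\delta N$. By (3.1) it does not increase $Q$, and it changes $V$ by at most

$$\sum_{\rm outer}d_k|J_k|\le\sum_{\rm outer}|J_k|\big(2+(d_k-1)^2\big)\le C\delta N^3 .$$

Thus (A.1) is preserved, with a larger constant. We repeat this for $A_1$ and $A_2$, and then subtract the traces. By (A.2), for small $\delta_0$ each resulting matrix has operator norm at most $9N/8$. From now on $A$ denotes this new configuration.

**Commuting approximation.** We use Theorem 3 of Filonov and Kachkovskiy [18], which builds on work of Glebsky. Suppose three hermitian matrices have operator norm at most 1 and commutators bounded by $\|[\cdot,\cdot]\|\le\kappa\sqrt N$, with $\kappa\le16^{-8}$. Then they lie within $5\kappa^{1/16}\sqrt N$ of three commuting hermitian matrices of operator norm at most 1.

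For $8A_\mu/(9N)$ we have $\kappa\le C/N$. We obtain commuting $X_\mu$ of operator norm at most $9/4$, with $\|A_\mu-RX_\mu\|\le CRN^{7/16}$. This defines the shape $\nu$, with defect $C\delta$.

Let $\nu_0$ be the uniform measure on the unit sphere. We claim that

$$\int|x|^2d\nu\ge1-C\delta,\qquad\int(|x|^2-1)^2d\nu\le C\delta',\tag{A.3}$$

$$|\hat\nu(q)-\hat\nu_0(q)|\le C\sqrt{\delta'}\min(1,|q|)+C|q|N^{-1/16}.\tag{A.4}$$

It suffices to prove the corresponding bounds for normalized traces of $A/R$. Indeed all the matrices are bounded, and Lipschitz functions of hermitian matrices are Lipschitz in $\|\cdot\|$. The first bound in (A.3) follows from

$${\rm tr}\,A_\mu A_\mu\ge2\,{\rm tr}\,A_\mu B_\mu-{\rm tr}\,B_\mu B_\mu=3V-2Q\ge6E-C\delta N^3 .$$

**Spectrum along an arbitrary axis.** Take any direction as the third axis, and put $v_k=a_k-(L_3)_{kk}$. By (A.2), $v_k$ varies by at most $CN\sqrt{\delta'}$ over $k_0\le k\le N+1-k_0$. It is $O(N)$ elsewhere, and it sums to zero. Hence $|v_k|\le CN\sqrt{\delta'}$ on that range, and

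$$\|a-L_3\|^2\le C\delta'N^3 .\tag{A.5}$$

For $q$ along this axis, $\hat\nu_0(q)=N^{-1}\int_{-R}^Re^{i|q|t/R}dt$. By (A.5), this differs from $N^{-1}\sum_ke^{i|q|a_k/R}$ by at most $C|q|(\sqrt{\delta'}+1/N)$.

Alternatively, drop the outer $k$ and weight each inner term by $d_k$. By (A.2) this costs $C\sqrt{\delta'}$. The result is a Riemann sum with error at most $C|q|N^{-2}\sum_{\rm inner}d_k^2\le C|q|/N$, and its endpoints are within $CN\sqrt{\delta'}$ of $\pm R$. The two estimates together give (A.4).

**The Casimir operator.** By (A.5) and Lemma 1, $\|B_3-A_3\|^2\le C\delta'N^3$ for every choice of the third axis. Since $[a,\Phi]=B_1+iB_2$, the other two axes give

$$\sum_{i,j}(a_i-a_j-1)^2|\Phi_{ij}|^2\le C\delta'N^3 .\tag{A.6}$$

Call $k\in[N/4,3N/4]$ good if $d_{k-1},d_k,d_{k+1}\ge\frac34$. By (A.2), all but $C\delta N$ of the indices in this band are good.

For good $k$, every entry of row $k$ or column $k+1$ of $\Phi$, other than $\Phi_{k,k+1}$, has $|a_i-a_j-1|\ge\frac12$. Since $\Phi$ has operator norm $O(N)$, (A.6) gives

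$$\sum_{\rm good}\big\|\Phi\Phi^\dagger e_k-|\Phi_{k,k+1}|^2e_k\big\|^2\le C\delta'N^5,$$

where the $e_k$ are the basis vectors.

For good $k$, every other entry occurring in $J_k$ has $z=a_i-a_j\ge\frac32$ or $z\le-\frac34$. Such an entry occurs for at most $4|z|/3\le8(z-1)^2$ good values of $k$. Hence

$$\sum_{\rm good}\big|J_k-|\Phi_{k,k+1}|^2\big|\le C\delta'N^3,$$

and each term in this sum is $O(N^2)$.

We also have $\sum(J_k-J^0_k)^2\le C\delta N^5$, $\|B_3\|^2\le CN^3$, and $J_k^0+(L_3)_{kk}^2=R^2+O(N)$. Consider

$$\mathcal C=A_\mu A_\mu-R^2=\Phi\Phi^\dagger+a^2-B_3-R^2 .$$

The preceding bounds and (A.5) give $\sum_{\rm good}\|\mathcal Ce_k\|^2\le C\delta'N^5$.

Every index satisfies $\|\mathcal Ce_k\|^2\le CN^4$. By (A.5), at most $C\delta'N$ indices outside the band have $|a_k|\le R/4$. With $\omega(t)=(1-4|t|)_+$ we conclude that

$${\rm tr}\big[\omega(a/R)\,\mathcal C^2\big]\le C\delta'N^5 .$$

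Thus $\int\omega(e\cdot x)(|x|^2-1)^2d\nu\le C\delta'$ for every unit vector $e$. For $|x|\le4$, the average of $\omega(e\cdot x)$ over $e$ is bounded below by a positive constant. This proves the second bound in (A.3).

**The logarithmic energy.** Let $U(|x|)=\int\frac12\log(|x-y|^2+\varepsilon^4)\,d\nu_0(y)$. Then

$$I(\nu)=I(\nu_0)+2\int\big(U(|x|)-U(1)\big)d\nu+I(\nu-\nu_0).\tag{A.7}$$

The first term is $\frac12\int_0^1\log(4t+\varepsilon^4)\,dt=\log2-\frac12+O(\varepsilon)$.

Differentiation under the integral gives $|U'|\le1$, $U'(1)\ge0$ and $|U''|\le C\ell$. We use $r-1=\frac12(r^2-1)-\frac12(r-1)^2$ and $(r-1)^2\le(r^2-1)^2$. By (A.3), the second term of (A.7) is then at least $-C\delta'\ell$.

For the third term we write the logarithm as a superposition of Gaussians:

$$I(\nu-\nu_0)=-\frac12\int_0^\infty\frac{dt}t\,e^{-t\varepsilon^4}\int\frac{d^3q\;e^{-|q|^2/4t}}{(4\pi t)^{3/2}}\,|\hat\nu(q)-\hat\nu_0(q)|^2 .$$

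By (A.4), this lies between $-C\delta'\ell-CN^{-1/8}\varepsilon^{-4}$ and $0$. Since $\delta'\ell=\delta\ell^2$ and $\delta\ge\varepsilon$, the lower bound of Lemma 5 follows.

For $A=L$ no eigenvalues need to be moved, so the defect is zero and the lower bound holds with $\delta=\varepsilon$. The identity $L_\mu L_\mu=R^2-\frac14$ gives $\int\big||x|-1\big|\,d\nu\le CN^{-1/16}$. The third term of (A.7) is nonpositive, so $I(\nu)\le\log2-\frac12+C\varepsilon$. ∎
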